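# Hypergeometric variations of Hodge structure: the Hodge filtration in several variables, and the integral lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corti and Golyshev computed the Hodge numbers of the hypergeometric variation attached to a weighted projective space. We determine the whole Hodge filtration of the irreducible regular hypergeometric module, in any number of variables and for all real parameters, and deduce an age formula for its Hodge numbers. In one variable we determine the polarised integral local system of the associated pencil of toric hypersurfaces. This proves the case of the realisation theorem left open by Abdelraouf and Gugiatti, and answers a question of Corti and Golyshev on K3 surfaces.

## 1. Introduction

### Previous results

Let $w_0,\dots,w_n$ be well-formed weights with sum $d$, and let
$$Y_t=\Big\{\prod y_i^{w_i}=t,\ \sum y_i=1\Big\}.$$
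Corti and Golyshev [CG] proved that $\operatorname{gr}^W_{n-1}H^{n-1}_c(Y_t,\mathbb R)$ is an irreducible hypergeometric local system. Their main theorem says that $h^{n-j,j-1}$ counts the $k\in\mathbb Z/d$ for which the fractional parts $\{kw_i/d\}$ are all nonzero and have sum $j$. The best later results known to me are these.

* **One variable.** Fedorov [F] computed the Hodge numbers for all real parameters, as conjectured in [CG]. Sabbah and Yu [SY] treated confluent equations, and Rodriguez Villegas [RV] the toric models. Qin and Xu [QX] described the filtration for rational parameters, away from the singular points.
* **Several variables.** Batyrev [Ba] described the Hodge filtration of a single nondegenerate toric hypersurface. Its Hodge numbers are given by Borisov and Mavlyutov [BM] and, with a character of finite order, by Stapledon [St]. Reichelt and Sevenheck [RS] computed the Hodge filtration of a GKZ module when the semigroup is normal and the parameter lies in an admissible region.
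* **Realisation.** Abdelraouf and Gugiatti [AG] extended the realisation theorem of [CG], with complex coefficients, to hypergeometric systems defined over $\mathbb Q$. For fibres of odd dimension greater than one, their general theorem depends on a monodromy assumption that they leave open.

### The Hodge filtration

Let $b_1,\dots,b_N\in\mathbb Z^r\setminus\{0\}$ span $\mathbb R^r$ and have sum $0$. Let $\alpha\in\mathbb R^N$ be arbitrary. Write $|k|=\sum k_i$, and put
$$\ell_i(s)=\langle b_i,s\rangle+\alpha_i,\qquad \Gamma_k(s)=\prod_i\Gamma(\ell_i(s)+k_i)\quad(k\in\mathbb Z^N).$$
Differential operators on $S=(\mathbb C^\times)^r$ act on meromorphic functions of $s$ by the Mellin rules
$$t^m\varphi(s)=\varphi(s+m),\qquad t_j\partial_{t_j}\varphi=-s_j\varphi.$$
This is the description of hypergeometric modules used by Loeser and Sabbah [LS].

Call $k$ *positive* if some $s\in\mathbb R^r$ satisfies $\ell_i(s)+k_i>0$ for all $i$. Define
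$$F_pM=\operatorname{span}_{\mathbb C}\{\Gamma_k:\ k\text{ positive},\ |k|\le p\},\qquad M=\bigcup_pF_pM.$$

**Theorem A.** *$M$ is the unique simple $\mathcal D_S$-submodule of $\mathbb C(s)\Gamma_0$. It underlies a polarisable pure complex Hodge module on $S$ whose Hodge filtration is $F_\bullet M$.*

There is no normality, non-resonance or rationality hypothesis, and the formula holds across the singular locus. An irreducible local system carries at most one polarisable complex variation of Hodge structure up to shift [D, 1.13]. So Theorem A gives the filtration in every geometric realisation.

Fix $\theta\in\mathbb R^r$ lying in no proper subspace spanned by some of the $b_i$. For $K\subset I\subset\{1,\dots,N\}$, put $b^K=\prod_{i\in K}b_i\in\operatorname{Sym}\mathbb C^r$ and
$$H_I=\operatorname{Sym}\mathbb C^r\big/\big(b^K:\ \theta\notin\operatorname{cone}(b_j:j\in I\setminus K)\big).$$
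Let $H_I^\circ\subset H_I$ be the ideal generated by those $b^K$ for which the $b_j$, $j\in I\setminus K$, lie in an open half-space. Let $h_I(z)$ be the Hilbert series of $H_I^\circ$. For $s\in\mathbb R^r/\mathbb Z^r$, put
$$I(s)=\{i:\ell_i(s)\in\mathbb Z\},\qquad \operatorname{age}(s)=\sum_i\{\ell_i(s)\}.$$
Call $s$ a *vertex* if the $b_i$, $i\in I(s)$, span $\mathbb R^r$. There are finitely many vertices, and $H_{I(s)}=0$ at all other points.

**Theorem B.**
$$\sum_p\operatorname{rank}(\operatorname{gr}^F_pM)\,z^{p+|\alpha|}=\sum_{s\in\mathbb R^r/\mathbb Z^r}z^{\operatorname{age}(s)}\,h_{I(s)}(z).\tag{1}$$

Take $r=1$ and $\theta<0$. If $I$ indexes $p$ positive and $q$ negative $b_i$, then $h_I=\sum_{p\le j<q}z^j$.

* For $b=(w_0,\dots,w_n,-d)$ and $\alpha=0$, formula (1) is the formula of [CG].
* For the forms $s-\alpha_j$ and $\beta_k-s$, with disjoint ordered parameter lists in $[0,1)$, the exponents in (1) are $k-\#\{j:\alpha_j<\beta_k\}$ plus a constant. This is Fedorov's theorem.

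For an example in two variables, take $\Gamma(s_1)^3\Gamma(s_2)^3\Gamma(-3s_1-3s_2)$. The only term comes from the ideal $(x+y)\subset\mathbb C[x,y]/(x^3,y^3)$, and the Hodge numbers are $(1,2,2,1)$.

For rational $\alpha$, the numbers in (1) should be regarded as a Gale-dual form of those in [BM, St]. The main new statement in several variables is Theorem A.

### The lattice

Let $\gamma_1,\dots,\gamma_N$ be nonzero integers with sum $0$ and greatest common divisor $1$. Assume $m=N-3\ge1$. In $G=(\mathbb C^\times)^N/\mathbb C^\times$ put
$$P=\Big\{\sum_{\gamma_i>0}y_i=\sum_{\gamma_i<0}y_i\Big\},\qquad T_t=\{y^\gamma=t\},\qquad Y_t=P\cap T_t.$$
The $m$-fold $Y_t$ is smooth for $t\ne\lambda:=\prod|\gamma_i|^{\gamma_i}$. Let $V$ be the image of $H^m_c(Y_t,\mathbb Z)$ in $\operatorname{gr}^W_mH^m_c(Y_t,\mathbb Q)$. Let $(\ ,\ )$ be $(-1)^{m(m-1)/2}$ times the intersection form.

Put $Q_\pm(x)=\prod_{\pm\gamma_i>0}(1-x^{|\gamma_i|})$. Write $Q_-/Q_+=q_-/q_+$ in lowest terms, with $q_\pm(0)=1$. Define integers $c_k$ by
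$$\frac{q_-(z)}{q_+(z)}=1+\sum_{k\ge1}c_kz^k,\qquad c_0=1+(-1)^m,\qquad c_{-k}=(-1)^mc_k.$$

**Theorem C.** *The rule $(x^i,x^j)=c_{i-j}$ defines a nondegenerate form on $\Lambda=\mathbb Z[x]/(q_+)$. There are isometries as follows.*

1. *If $\gamma$ has at least two entries of each sign, then $V\cong\Lambda$.*
2. *If $\gamma=(w_0,\dots,w_n,-d)$ with all $w_i>0$, then*
$$V\cong\Lambda+\mathbb Z\,\frac{q_+(x)}{\iota\,(1-x)}\subset\Lambda_{\mathbb Q},\qquad \iota=\frac d{\gcd(d,\operatorname{lcm}(w_0,\dots,w_n))}.$$

*The monodromies around $0$ and $\lambda$ are $v\mapsto xv$ and $v\mapsto v-(v,1)\cdot1$. In particular, $V_{\mathbb C}$ is always the irreducible hypergeometric local system with characteristic polynomials $q_+$ at $0$ and $q_-$ at $\infty$.*

Up to replacing $\gamma$ by $-\gamma$, these are all the cases. (If $q_+=1$, then $V=0$.) The last assertion removes the assumption in [AG].

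The abstract lattice $\Lambda$ goes back to Levelt (see [BH]), and such Gram matrices occur in [G, TU, IT]. What is new is the exact comparison with the integral cohomology of $Y_t$.

Corti and Golyshev found nine weighted projective 3-spaces for which $h^{2,0}(V)=1$ but $Y_t$ has Kodaira dimension one. They suggested that $V$ might not come from a pencil of K3 surfaces, because monodromy might act nontrivially on its discriminant group [CG, §1.6].

**Theorem D.** *In all nine cases, $V$ with its intersection form is the variation of generic transcendental lattices of a smooth projective family of K3 surfaces over a Zariski open subset of the $t$-line. The action on the discriminant group is nontrivial in exactly five cases.*

Confluent systems are not treated here, and the lattice is determined only in one variable.

## 2. Proof of Theorem A

We use complex mixed Hodge modules [SS]. For rational $\alpha$, direct summands of Saito's modules [Sa] suffice. We need the following standard facts.

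**(H1)** Morphisms are strict for $F$. The filtered direct image under a projective morphism is strict and computes the Hodge filtration. If $\mathcal N$ is pure, the image of $\mathcal H^0\pi_!\mathcal N\to\mathcal H^0\pi_*\mathcal N$ is pure and polarisable, hence semisimple as a $\mathcal D$-module.

**(H2)** On a disc, the $*$- and $!$-extensions of the unitary connection generated by $x^a$ are $\mathcal D/\mathcal D(x\partial_x-a)$ with the order filtration. Here $a$ is normalised to lie in $[-1,0)$ for $*$ and in $(-1,0]$ for $!$. Extensions across a normal crossing divisor are locally exterior products of these.

### Step 1. A reduction

We have $(\ell_i+k_i)\Gamma_k=\Gamma_{k+1_i}$, where $1_i$ is the $i$th basis vector. Integer shifts of $s$ preserve positivity and $|k|$. Hence $(M,F)$ is a nonzero filtered $\mathcal D_S$-module.

Append to the list of forms the pair $\ell=s_j+a$ and $1-\ell$. If $(k,k_+,k_-)$ is positive, then $k$ is positive and $k_++k_-\ge0$. In that case
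$$\Gamma(\ell+k_+)\Gamma(1-\ell+k_-)=\frac{\text{a polynomial in $\ell$ of degree }k_++k_-}{\sin\pi\ell}.$$
Conversely, each positive $k$ extends to a positive triple with $k_++k_-=0$. To see this, choose a witness $s$ with $\ell(s)\notin\mathbb Z$ and take $k_-=\lfloor\ell(s)\rfloor$.

So the new $F_pM$ is $(\sin\pi\ell)^{-1}$ times the old one. The filtered module changes only by the substitution $t_j\mapsto-t_j$.

Do this for $j=1,\dots,r$, each time choosing $a$ so that $\ell$ is not an integer at any existing vertex. We may then assume:

**(R)** The $b_i$ generate $\mathbb Z^r$, we have $N>r+1$, and no $s\in\mathbb R^r$ makes all the $\ell_i(s)$ integers.

### Step 2. The Gauss–Manin module

Let $G=(\mathbb C^\times)^N/\mathbb C^\times$, and define $\pi:G\to S$ by $t^m=\prod y_i^{\langle b_i,m\rangle}$. By (R), the kernel $T$ is a torus and $G\cong T\times S$. Its Lie algebra is $\mathfrak u/\mathbb C\mathbf 1$, where
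$$\mathfrak u=\Big\{u\in\mathbb C^N:\sum u_ib_i=0\Big\},\qquad\mathbf 1=(1,\dots,1).$$

Put $f=\sum y_i$ and $P=\{f=0\}$. Consider the mixed Hodge module $\mathcal N=\mathcal O_G(*P)\,y^\alpha f^{-|\alpha|}$. By (H2), we may index its filtration so that $F_p\mathcal N=0$ for $p+|\alpha|\le0$. For $p+|\alpha|>0$, the global sections of $F_p\mathcal N$ then have the basis
$$e_k=\Gamma(|\alpha+k|)\,y^{\alpha+k}f^{-|\alpha+k|},\qquad|k|=p.$$
The vector fields $\xi_i=y_i\partial_{y_i}$ act by
$$\xi_ie_k=(\alpha_i+k_i)e_k-e_{k+1_i}.\tag{2}$$
Write $\xi_u=\sum u_i\xi_i$. Since $G$ and $S$ are affine, we identify modules on them with their global sections. Then $\mathcal H^0\pi_*\mathcal N=\mathcal N/\xi_{\mathfrak u}\mathcal N$.

**Lemma 1.** *The rule $e_k\mapsto\Gamma_k$ defines an injective $\mathcal D_S$-linear map $\mathcal H^0\pi_*\mathcal N\to\mathbb C(s)\Gamma_0$.*

*Proof.* Let $E$ have a basis of symbols $\varepsilon_k$, $k\in\mathbb Z^N$, with commuting operators $\xi_i$ given by (2). Let $E^+$ be the span of the symbols with $|\alpha+k|>0$. The relations $\xi_{\mathbf1}e_k=0$ describe the inclusions $F_p\mathcal N\subset F_{p+1}\mathcal N$. Therefore $\mathcal N=E^+/\xi_{\mathbf1}E^+$ and $\mathcal H^0\pi_*\mathcal N=E^+/\xi_{\mathfrak u}E^+$.

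Filter $E/E^+$ by $-|k|$. On the graded pieces, $\mathfrak u$ acts through the characters $u\mapsto\langle u,\alpha+k\rangle$, which are nonzero by (R). So the Koszul homology of $E/E^+$ vanishes, and $E^+/\xi_{\mathfrak u}E^+=E/\xi_{\mathfrak u}E$.

The map $\varepsilon_k\mapsto\Gamma_k$ takes $\xi_i$ to $-\langle b_i,s\rangle$ and $t^m$ to the shift by $m$. It therefore induces a $\mathcal D_S$-linear map on $E/\xi_{\mathfrak u}E$.

Finally, $E$ is the directed union of the free modules $\mathbb C[\xi_1,\dots,\xi_N]\varepsilon_k$. Thus $E/\xi_{\mathfrak u}E$ is the direct limit of the modules $\mathbb C[s]\varepsilon_k$, and the map is injective on each of these. ∎

Let $\mathcal M$ be the image of $\mathcal H^0\pi_!\mathcal N\to\mathcal H^0\pi_*\mathcal N$. We claim that it is pure.

If $|\alpha|\notin\mathbb Z$, then $\mathcal N$ is pure and (H1) applies. Otherwise $\mathcal N$ contains a rank one connection on $G$, with pure quotient supported on $P$. By (R), that connection has nontrivial monodromy on $T$, so both $\pi_!$ and $\pi_*$ kill it. Now apply (H1) to the quotient.

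### Step 3. A normal crossing compactification

Choose a smooth projective toric compactification $X$ of $T$ whose fan, in $\mathfrak u_{\mathbb R}/\mathbb R\mathbf1$, refines the cones $\{v:v_j=\min_iv_i\}$. Put $W=X\times S$ and $D=W\setminus G$, and let $j:G\to W$ be the inclusion.

The divisor $\overline P+D$ has simple normal crossings **over all of $S$**. Indeed, let $\sigma$ be a cone on which $v_l$ is minimal. Then $f/y_l$ is regular on the corresponding chart. On the stratum $O_\sigma\times S$ it restricts to
$$1+\sum_{i\in J\setminus\{l\}}y_i/y_l,\qquad J=\{i:v_i=v_l\text{ on }\sigma\}.\tag{3}$$
The characters in (3) are independent on the torus $O_\sigma\times S$. So (3) defines a smooth, possibly empty, hypersurface.

The order of $e_k$ along the boundary divisor with primitive vector $v$ is
$$\phi_k(v)=\langle v,\alpha+k\rangle-|\alpha+k|\min_iv_i.$$
Extend $F_p\mathcal N$ to $W$ in two ways. Let $\mathcal V_p^*$ consist of the sections of order $\ge0$ along every component of $D$, and $\mathcal V_p^!$ of those of order $>0$. These are line bundles when $p+|\alpha|>0$. For $?\in\{*,!\}$, the union $\mathcal V^?$ is a filtered module over $\mathcal A=\mathcal D_W(\log D)$.

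By (H2),
$$(j_?\mathcal N,F)=(\mathcal D_W,F)\otimes_{\mathcal A}(\mathcal V^?(D),F).$$
There are no higher Tor terms, even on associated graded modules. Indeed, everything is locally an exterior product. In a boundary variable $x$, the factor of $\mathcal V^?(D)$ is $\mathcal A/\mathcal A(x\partial_x-a)$, and the symbol of $x\partial_x$ is a nonzerodivisor in both $\operatorname{gr}\mathcal A$ and $\operatorname{gr}\mathcal D$.

Resolve the transfer module of $W\to S$ by the logarithmic Spencer complex $\Omega^\bullet_{W/S}(\log D)(-D)\otimes\mathcal A$. Put $\kappa=\dim T$. After a fixed shift of index, the $p$th filtered piece of the direct image is then computed by
$$\mathcal V^?_{p-\kappa}\to\mathcal V^?_{p-\kappa+1}\otimes\Omega^1_{W/S}(\log D)\to\dots\to\mathcal V^?_p\otimes\Omega^\kappa_{W/S}(\log D).\tag{4}$$
The bundles of logarithmic forms are trivial. The map $j_!\mathcal N\to j_*\mathcal N$ is induced by $\mathcal V^!\subset\mathcal V^*$, since it is the only morphism restricting to the identity on $G$.

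**Lemma 2.** *$H^i(W,\mathcal V^?_p)=0$ for $i>0$.*

*Proof.* Assume $p+|\alpha|>0$. By [CLS, Theorem 9.1.3], the cohomology is $\bigoplus_{|k|=p}\widetilde H^{i-1}(\Sigma_k)$. Here $\Sigma_k$ is the full subcomplex of the simplicial sphere of the fan on the rays where $\phi_k<0$ (for $*$), or $\phi_k\le0$ (for $!$).

Since $\phi_k$ is linear on cones, $\Sigma_k$ is a deformation retract of the part of the sphere defined by the same inequality. The function $\phi_k$ is convex, and for $v\notin\mathbb R\mathbf1$,
$$\phi_k(v)+\phi_k(-v)=|\alpha+k|(\max v_i-\min v_i)>0.$$
So the inequality defines a convex cone containing no pair of opposite rays. Hence $\Sigma_k$ is empty or contractible. ∎

### Step 4. Conclusion

Let $A:\mathbb R^N\to\mathfrak u_{\mathbb R}^*$ be the natural map. Its kernel consists of the vectors $(\langle b_i,s\rangle)_i$. Put $a_i=A(1_i)$ and $C=\operatorname{cone}(a_1,\dots,a_N)$. The dual cone is $\{v\in\mathfrak u_{\mathbb R}:v\ge0\}$.

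Normalising $v$ by $\min v_i=0$, we see that $H^0(\mathcal V_p^*)$ has as a basis the $e_k$ with $|k|=p$ and $A(\alpha+k)\in C$. For $H^0(\mathcal V_p^!)$, the condition is that $A(\alpha+k)$ lie in the interior $C^\circ=A(\mathbb R_{>0}^N)$. This says exactly that $k$ is positive.

By Lemma 2, the filtered direct image is the complex of global sections of (4). By (H1), $F_p\mathcal M$ is therefore the image of $H^0(\mathcal V_p^!)$. Lemma 1 now identifies $(\mathcal M,F)$ with $(M,F)$.

Any two nonzero $\mathbb C[s]$-submodules of $\mathbb C(s)\Gamma_0$ intersect nontrivially. Since $M$ is nonzero and semisimple, it is simple, and it is the only simple submodule. ∎

## 3. Proof of Theorem B

### Reduction to (R)

Appending a pair $\ell,1-\ell$ as in Step 1 multiplies the left side of (1) by $z$. A small perturbation of $\theta$ does not change the right side, so we may assume $\theta$ is generic for the longer list. At each old vertex, $I(s)$ is unchanged and the age increases by one.

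At a new vertex, $I(s)$ contains the two new vectors $\pm b$, and its other vectors span a hyperplane not containing $b$. Say $\theta$ lies on the side of $b$. Removing $b$ leaves a cone that does not contain $\theta$, so $b=0$ in $H_{I(s)}$. Every generator of $H^\circ_{I(s)}$ is divisible by $b$, because no open half-space contains both $b$ and $-b$. So new vertices contribute nothing.

The right side is therefore also multiplied by $z$, and we may assume (R).

### The graded module

Let $\Xi=A(\alpha+\mathbb Z^N)$, graded by $\deg A\nu=|\nu|$. By (R), $0\notin\Xi$.

By strictness, $\operatorname{gr}^F\mathcal H^0\pi_?\mathcal N$ is the top cohomology of the associated graded complex of global sections of (4). Also, $\operatorname{gr}^FM$ is the image of the map between these two graded modules.

Take the fibre at $\pi(y)$, for very general $y\in(\mathbb C^\times)^N$, by substituting $e_k\mapsto y^kx^{A(\alpha+k)}$. By (2), the left side of (1) is the Hilbert series of the image of
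$$\mathbb C[C^\circ\cap\Xi]\longrightarrow\mathbb C[C\cap\Xi]\big/\eta_{\mathfrak u}\mathbb C[C\cap\Xi],\qquad\eta_u=\sum_iu_iy_ix^{a_i}.\tag{5}$$
We compute this by degeneration, adapting the method of Borisov and Mavlyutov [BM].

### Degeneration

Call $J\subset\{1,\dots,N\}$ a *cell* if $\theta\in\operatorname{cone}(b_i:i\notin J)$. Choose $\omega\in\mathbb R^N$ with $\sum\omega_ib_i=\theta$.

By Gale duality [DRS, §5.4], the cells form the regular triangulation of $C$ with heights $\omega$. Thus each $c\in C$ equals $A\nu(c)$ for a unique $\nu(c)\ge0$ supported on a cell. This vector is the unique minimiser of $\langle\omega,\nu\rangle$ subject to $\nu\ge0$ and $A\nu=c$.

Put $y_i=\rho^{\omega_i}$ and use the basis $[c]=\rho^{\langle\omega,\nu(c)\rangle}x^c$. As $\rho\to0^+$, multiplication by $y_ix^{a_i}$ tends to the operator
$$Z_i[c]=\begin{cases}[c+a_i]&\text{if }\operatorname{supp}\nu(c)\cup\{i\}\text{ is a cell},\\0&\text{otherwise.}\end{cases}$$

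A point $c\in C$ lies in $\Xi$ exactly when $\nu(c)\equiv(\ell_i(s))_i\pmod{\mathbb Z^N}$ for some $s$. By (R), this $s$ is unique modulo $\mathbb Z^r$. So the limit module is the direct sum over $s$ of
$$\mathbb C[Z_1,\dots,Z_N]\big/\big(Z^K:\ K\subset I(s),\ K\cup I(s)^c\text{ is not a cell}\big),\tag{6}$$
with generator in degree $\operatorname{age}(s)$.

Dividing (6) by the forms $\sum u_iZ_i$, $u\in\mathfrak u$, gives $H_{I(s)}$, with $Z_i\mapsto b_i$. A point $c$ is interior exactly when the $b_i$ with $\nu_i(c)=0$ satisfy no nontrivial nonnegative relation. Equivalently, they lie in an open half-space.

Thus the analogue of the image (5) for the limit module is $\bigoplus_sH^\circ_{I(s)}$, shifted by the ages. Its Hilbert series is the right side of (1).

### The Hilbert series of the image does not jump

For each face $\sigma$ of $C$, the quotient $\mathcal F(\sigma)=\mathbb C[\sigma\cap\Xi]$ is a graded module over $R_\sigma=\operatorname{Sym}((\operatorname{span}\sigma)^*)$ through the $\eta_u$. This holds for both the original and the limit operators.

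For the limit operators, $\mathcal F(\sigma)$ is free of finite rank. Indeed, as in (6), it is a finite sum of face rings of closed stars in a triangulated polytope. These rings are Cohen–Macaulay by Reisner's theorem. The $\eta_u$ give a linear system of parameters, because the $a_i$ in a cell are independent.

Choose a monomial basis of this free module. In each degree, the condition that it remain a basis is the nonvanishing of a polynomial in $y$. That polynomial is nonzero at $y=\rho^\omega$ for small $\rho$. So $\mathcal F(\sigma)$ is also free for very general $y$.

In both cases $\mathcal F$ is a flabby sheaf on the fan of faces of $C$, with $\mathcal F(\partial\sigma)=\mathbb C[\partial\sigma\cap\Xi]$. The decomposition theorem of [BBFK, §2] states that a flabby sheaf with finitely generated free graded stalks has the form
$$\mathcal F\cong\bigoplus_\sigma\mathcal L^\sigma\otimes K_\sigma,\qquad K_\sigma=\ker\big(\overline{\mathcal F(\sigma)}\to\overline{\mathcal F(\partial\sigma)}\big).$$
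Here the bar denotes reduction modulo linear forms. The sheaf $\mathcal L^\sigma$ depends only on the fan, is supported on the faces containing $\sigma$, and has stalk $R_\sigma$ at $\sigma$.

By induction on $\dim\sigma$, the Hilbert series of the stalks determine those of the $K_\sigma$. Our two sheaves have stalks with the same Hilbert series. For each of them, $K_C$ is the image of the span of the interior monomials. This proves (1). ∎

## 4. Proof of Theorem C

Put $\pi=y^\gamma$. On $P$, its only critical point is $y_i=|\gamma_i|$, with critical value $\lambda$. This point is nondegenerate. Indeed, in signed coordinates the Hessian of $\log\pi$ is the form induced by $-\sum u_i^2/\gamma_i$ on $\gamma^\perp/\mathbb C\gamma$, and $\gamma$ is an isotropic vector of that nondegenerate form.

Use the compactification of §2, Step 3. On a boundary stratum, the set $J$ in (3) is a proper subset. The only relation $\gamma$ has full support, so the characters in (3) remain independent on each fibre. Hence the family is topologically locally trivial at infinity over $\mathbb C^\times$, and ordinary Lefschetz theory applies.

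Fix a small $t>0$ and write $Y=Y_t$, $T=T_t$. The boundary of the smooth compactification $\overline Y$ supports an ample divisor. So $\operatorname{gr}_m^WH_c^m(Y,\mathbb Q)$ is a Hodge substructure of the primitive cohomology of $\overline Y$, and the form on it is nondegenerate. By Poincaré duality,
$$V=H_m(Y,\mathbb Z)/\text{radical}.$$
Let $h_0,h_\lambda$ be the monodromies, and let $\delta$ be the vanishing cycle along $[t,\lambda]$. The Picard–Lefschetz formulas read
$$h_\lambda v=v-(v,\delta)\delta,\qquad(\delta,\delta)=1+(-1)^m.$$

### Step 1. Relative homology

**Lemma 3.** *$H_j(T,Y;\mathbb Z)=0$ for $j\ne m+1$, and $H_{m+1}(T,Y;\mathbb Z)\cong\mathbb Z[x]/(Q_+)$. Here $x$ acts as $h_0$, and the boundary of $1$ is $\delta$.*

*Proof.* Let $\widetilde G\supset\widetilde P$ be the infinite cyclic covers on which $\log\pi$ is defined. Let $R=\mathbb Z[x^{\pm1}]$ be the group ring of the deck group. Let $\widetilde P_-\subset\widetilde P$ be the part where $|\pi|<\lambda$. Then $H_*(\widetilde G,\widetilde P_-)=H_*(T,Y)$, and we choose the generator $x$ to act as $h_0$.

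The function $\log\pi$ has one critical point over each point of $\log\lambda+2\pi i\mathbb Z$. So $H_*(\widetilde P,\widetilde P_-)$ is a copy of $R$ in degree $m+1$, generated by the thimble of $\delta$.

Next, $P$ is the complement of $N$ hyperplanes in general position in $\mathbb P^{N-2}$. By Hattori's theorem [Ha], the inclusion $P\subset G$ is homotopy equivalent to the inclusion of the $(N-2)$-skeleton in $(S^1)^{N-1}$. Exactly one cell is missing. So $H_*(\widetilde G,\widetilde P)$ is a copy of $R$ in degree $m+2$.

The sequence of the triple becomes
$$0\to H_{m+2}(T,Y)\to R\xrightarrow{\ g\ }R\to H_{m+1}(T,Y)\to0,$$
and the other relative groups vanish. Since $R/(g)$ is finitely generated over $\mathbb Z$, the element $g$ divides a monic polynomial. Thus $g\neq0$, and up to a unit $g$ is the characteristic polynomial of $h_0$ on $H_{m+1}(T,Y)$.

To compute it, resolve $\pi$ on $\mathbb P^{N-2}$ by a toroidal modification. A'Campo's formula [AC] gives
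$$\prod_j\det(1-zh_0\mid H_j(Y))^{(-1)^j}=\prod_E(1-z^{\operatorname{ord}_E\pi})^{\chi(E^\circ)}.$$
Here $E$ runs over the boundary components on which $\pi$ vanishes, and $E^\circ$ is $E$ minus the other boundary components.

For exceptional $E$, the space $E^\circ$ is a bundle of tori of positive dimension, so $\chi(E^\circ)=0$. For $E=\{y_i=0\}$, it is the complement of $m+2$ general hyperplanes in $\mathbb P^m$, so $\chi(E^\circ)=(-1)^m$. The product is therefore $Q_+(z)^{(-1)^m}$.

Monodromy is trivial on $H_*(T)$, and $\chi(T)=0$. Hence $g=Q_+$ up to a unit. ∎

In particular, there is an exact sequence
$$0\to R\delta\to H_m(Y,\mathbb Z)\to H_m(T,\mathbb Z)\to0.\tag{7}$$

### Step 2. The form on vanishing cycles

The monodromy along a large circle is conjugate to $h_\lambda h_0$. Lemma 3, applied to $-\gamma$, shows that its characteristic polynomial on relative homology is $\pm Q_-$. The determinant formula for a rank one perturbation now gives
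$$\frac{Q_-(z)}{Q_+(z)}=\frac{\det(1-zh_\lambda h_0\mid H_m(Y))}{\det(1-zh_0\mid H_m(Y))}=1+\sum_{k\ge1}(h_0^k\delta,\delta)z^k.\tag{8}$$
Therefore $(x^i\delta,x^j\delta)=c_{i-j}$.

For $a\in R$, the sequence $k\mapsto(x^ka\delta,\delta)$ satisfies the reversible recurrence given by $Q_+$. So it vanishes identically if and only if it vanishes for large $k$. By (8), this means that $a(1/z)q_-(z)/q_+(z)$ is a Laurent polynomial. Since $q_+$ is palindromic up to sign, this is equivalent to $q_+\mid a$.

Thus $R\delta$ modulo its own radical is $\Lambda$.

### Step 3. The remaining cycles

Suppose $\gamma_i>0>\gamma_j$. Fix $u\in\mathbb R^N$ with $\sum\gamma_ku_k=0$ and $u_i-u_j=1$. Choose a positive real point $\rho\in T$ with $\rho_i=\rho_j=1$ and all other coordinates very small. This is possible in case 1 because the other $\gamma_k$ have both signs. It is possible in case 2 because $t$ is small. Put
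$$K=\{y\in T:(|y_k|)_k=(\rho_ke^{\beta u_k})_k\text{ for some }\beta\in[-1,1]\}\cong(S^1)^{m+1}\times[-1,1].$$

On $K$, the equation of $Y$ is a $C^1$-small perturbation of $y_i/y_j=1$. So $\tau_{ij}=Y\cap K$ is a closed oriented $m$-manifold. Its class in $H_m(T)\cong H^1(T)$ is that of the character $y_i/y_j$.

These characters generate $H^1(T,\mathbb Z)$. By (7), the $\tau_{ij}$ and $R\delta$ generate $H_m(Y,\mathbb Z)$.

**Case 1.** We can let the small coordinates of $\rho$ tend to zero with $t$ fixed. This moves $\tau_{ij}$ out of every compact subset of $Y$. So $\tau_{ij}$ lies in the radical, and $V=\Lambda$.

**Case 2.** The index $j$ is unique, so write $\tau_i=\tau_{ij}$. Distinct $\tau_i$ are disjoint, and varying $\rho$ displaces each from itself. Thus $(\tau_i,\tau_{i'})=0$ for all $i,i'$.

The positive real part of $P$ is an open simplex, on which $\log\pi$ is strictly concave with maximum $\log\lambda$. Hence $\delta$ is the positive real part of $Y$. It meets $\tau_i$ in exactly one point. The intersection is transverse: in logarithmic coordinates, $\delta$ has real tangent space and $\tau_i$ has almost imaginary tangent space.

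The construction of $\tau_i$ works continuously over the circle of radius $t$, with the same $\rho$. So $h_0\tau_i=\tau_i$. After choosing orientations, $(\tau_i,a\delta)=a(1)$ for all $a\in R$.

Now put $a_0=q_+/(1-x)\in\Lambda$. It is fixed by $x$, so $(a_0,a)=(a_0,1)\,a(1)$. For large $k$, the number $(a_0,1)=(x^ka_0,1)$ is, up to sign, a high Taylor coefficient of
$$a_0(z)\,\frac{q_-(z)}{q_+(z)}=\frac{q_-(z)}{1-z}.$$
It therefore equals $\pm q_-(1)$.

The polynomial $q_-$ is the product of the cyclotomic polynomials $\Phi_l$ for which $l$ divides $d$ but no $w_i$. For $l>1$, the value $\Phi_l(1)$ is $p$ if $l$ is a power of a prime $p$, and is $1$ otherwise. Hence $q_-(1)=\iota$.

So, for a suitable sign, $e=\pm a_0/\iota$ satisfies $(e,a)=a(1)$. Also $(e,e)=0$, because $(1-x)^n$ divides $q_+$ and $n=m+1\ge2$.

The assignment $a\delta\mapsto a$, $\tau_i\mapsto e$ thus preserves all pairings between generators. Both $V$ and $\Lambda+\mathbb Ze$ are nondegenerate, so it induces an isometry between them.

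### Step 4. Monodromy

The stated monodromy formulas follow from the construction. The determinant computation (8), applied on $V_{\mathbb C}$, shows that $h_0$ and $h_\lambda h_0$ have the coprime characteristic polynomials $\pm q_+$ and $\pm q_-$. If $V\ne0$, it follows that $h_\lambda-1$ has rank exactly one.

By Levelt's theorem [BH, Proposition 3.3 and Theorem 3.5], such a pair of matrices is irreducible and is conjugate to the hypergeometric pair. ∎

## 5. Proof of Theorem D

The dual of $\Lambda$ is the module of two-sided integer sequences satisfying the recurrence $q_+$. It is free of rank one over $\Lambda$, generated by the sequence that extends the Taylor coefficients of $1/q_+$. The definition of $c_k$ therefore gives
$$\Lambda^\vee/\Lambda\cong\mathbb Z[x]/(q_+,q_-).$$
Its order is the absolute value of the resultant. For $a>b$, the resultant of $\Phi_a$ and $\Phi_b$ is $\pm p^{\varphi(b)}$ if $a/b$ is a power of a prime $p$, and is $\pm1$ otherwise. This gives the following table.

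| weights | $q_-$ | $\pm q_+/\Phi_1^3$ | rank | $\Lambda^\vee/\Lambda$ | action of $x$ |
|---|---|---|---|---|---|
| 1,5,6,8 | $\Phi_{10}\Phi_{20}$ | $\Phi_2\Phi_3\Phi_6\Phi_8$ | 12 | $\mathbb F_5$ | $-1$ |
| 1,4,7,9 | $\Phi_{21}$ | $\Phi_2\Phi_4\Phi_9$ | 12 | 0 | trivial |
| 2,5,8,9 | $\Phi_6\Phi_{12}\Phi_{24}$ | $\Phi_2\Phi_5\Phi_9$ | 14 | $\mathbb F_3$ | $-1$ |
| 1,5,8,14 | $\Phi_{28}$ | $\Phi_2\Phi_5\Phi_8$ | 12 | 0 | trivial |
| 3,7,8,10 | $\Phi_{14}\Phi_{28}$ | $\Phi_2\Phi_3\Phi_5\Phi_8\Phi_{10}$ | 18 | $\mathbb F_7$ | $-1$ |
| 4,7,9,10 | $\Phi_6\Phi_{15}\Phi_{30}$ | $\Phi_2\Phi_4\Phi_7\Phi_9$ | 18 | $\mathbb F_3$ | $-1$ |
| 5,8,9,11 | $\Phi_{33}$ | $\Phi_2\Phi_4\Phi_5\Phi_8\Phi_9$ | 20 | 0 | trivial |
| 3,7,8,18 | $\Phi_{12}\Phi_{36}$ | $\Phi_2\Phi_3\Phi_7\Phi_8$ | 16 | $\mathbb F_4$ | order 3 |
| 5,8,9,22 | $\Phi_{44}$ | $\Phi_2\Phi_3\Phi_5\Phi_8\Phi_9$ | 20 | 0 | trivial |

In every row $\iota=q_-(1)=1$, so $V=\Lambda$. With its intersection form, $V$ is even. It has signature $(2,\operatorname{rk}V-2)$, since $h^{2,0}=1$ by [CG]. The map $h_\lambda$ is the reflection in a $(-2)$-vector, so it acts trivially on the discriminant group. This proves the second assertion of the theorem.

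**A complementary lattice.** We need a negative definite even lattice $K$ of rank $20-\operatorname{rk}V$ whose discriminant form is opposite to that of $V$.

* In rank 20, take $K=0$.
* In the $\mathbb F_4$ row, the isometry of order three forces the discriminant form to take the value $1\bmod2$ on all nonzero elements. Take $K=D_4(-1)$.
* In the other rows, apply [N, Corollary 1.10.2]. It gives an even lattice with prescribed signature and discriminant form whenever the signatures agree modulo 8 and the rank exceeds the minimal number of generators of the group. Both conditions hold here.

Choose $g\in O(K)$ matching the action of $x$ on the discriminant group. We can take $\pm1$, or a triality of $D_4$. The Weyl group of the $(-2)$-vectors acts trivially on the discriminant group, so we may arrange that $g$ preserves a system of positive roots. Then $g$ fixes their sum, which is orthogonal to no root of $K$.

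Let $U$ be the hyperbolic plane, with $g$ acting trivially on it. No root of $U\oplus K$ is orthogonal to all of $U\oplus K^g$. Root hyperplanes are locally finite in the positive cone. Hence there is a primitive $g$-invariant vector $h\in U\oplus K$ with $h^2>0$ that is orthogonal to no root of $U\oplus K$.

**The family.** Glue $V$ and $U\oplus K$ along their discriminant groups. The result is an even unimodular lattice $L$ of signature $(3,19)$, that is, the K3 lattice.

The isometries $(h_0,g)$ and $(h_\lambda,1)$ extend to $L$. Since $\pi_1(\mathbb C^\times\setminus\{\lambda\})$ is free on the two loops, they define a local system. Declare $U\oplus K$ to be of type $(1,1)$. We obtain a variation of Hodge structure of K3 type with a flat positive class $h$.

Because $V_{\mathbb C}$ is irreducible and $h^{2,0}=1$, the integral $(1,1)$-classes at a very general point are exactly $U\oplus K$. At such a point, no $(-2)$-class of type $(1,1)$ is orthogonal to $h$. The period map is algebraic by Borel's theorem, so the same holds outside a finite set of values of $t$.

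By the strong Torelli theorem and surjectivity of the period map [Hu, Chapters 6 and 7], the moduli stack of polarised K3 surfaces of degree $h^2$ is the open part of the arithmetic quotient stack defined by this condition. Pulling back its universal family gives a smooth projective family with second cohomology $L$ and generic transcendental lattice $V$. ∎

## References

* [AC] N. A'Campo, *La fonction zêta d'une monodromie*, Comment. Math. Helv. 50 (1975).
* [AG] A. Abdelraouf, G. Gugiatti, *Geometric realisation of hypergeometric local systems*, arXiv:2602.14204.
* [Ba] V. Batyrev, *Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori*, Duke Math. J. 69 (1993).
* [BBFK] G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup, *Combinatorial intersection cohomology for fans*, Tohoku Math. J. 54 (2002).
* [BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).
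* [BM] L. Borisov, A. Mavlyutov, *String cohomology of Calabi–Yau hypersurfaces via mirror symmetry*, Adv. Math. 180 (2003).
* [CG] A. Corti, V. Golyshev, *Hypergeometric equations and weighted projective spaces*, arXiv:math/0607016.
* [CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.
* [D] P. Deligne, *Un théorème de finitude pour la monodromie*, Progr. Math. 67 (1987).
* [DRS] J. De Loera, J. Rambau, F. Santos, *Triangulations*, Springer, 2010.
* [F] R. Fedorov, *Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles*, IMRN (2018).
* [G] V. Golyshev, *Riemann–Roch variations*, Izv. Math. 65 (2001).
* [Ha] A. Hattori, *Topology of $\mathbb C^n$ minus a finite number of affine hyperplanes in general position*, J. Fac. Sci. Univ. Tokyo 22 (1975).
* [Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge, 2016.
* [IT] K. Iwasaki, Y. Takada, *Hypergeometric groups and dynamics on K3 surfaces*, Math. Z. 301 (2022).
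* [LS] F. Loeser, C. Sabbah, *Équations aux différences finies et déterminants d'intégrales de fonctions multiformes*, Comment. Math. Helv. 66 (1991).
* [N] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
* [QX] Y. Qin, D. Xu, *Irregular Hodge filtration of hypergeometric differential equations*, arXiv:2308.05138.
* [RS] T. Reichelt, C. Sevenheck, *Hypergeometric Hodge modules*, arXiv:1503.01004.
* [RV] F. Rodriguez Villegas, *Mixed Hodge numbers and factorial ratios*, arXiv:1907.02722.
* [Sa] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
* [SS] C. Sabbah, C. Schnell, *The MHM Project*, online book.
* [St] A. Stapledon, *Formulas for monodromy*, arXiv:1405.5355.
* [SY] C. Sabbah, J.-D. Yu, *Irregular Hodge numbers of confluent hypergeometric differential equations*, Épijournal Géom. Algébrique 3 (2019).
* [TU] S. Tanabé, K. Ueda, *Invariants of hypergeometric groups for Calabi–Yau complete intersections in weighted projective spaces*, arXiv:1305.1659.
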